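# A direct proof of the Lie–Rinehart theorem for the Einstein constraints, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blohmann, Schiavina and Weinstein use the BV–BFV formalism to construct a differential graded algebra and a Lie–Rinehart algebra over an infinitesimal extension of the phase space of general relativity. We give a short direct proof from the ADM equations. The statement needs a correction: the relation between the lapse and the infinitesimal variables must define a submodule. For the quotient module in the original statement, we show that the claim is false. The same method gives a Lie algebroid with the full constraint brackets over phase space extended by one scalar field.

## 1. Introduction

Let $\Sigma$ be a closed manifold of dimension $d\ge2$, and let $\mathcal R$ be its space of Riemannian metrics. The Einstein constraints on $T^*\mathcal R$ are labelled by a lapse and a shift, $(\phi,X)\in\mathcal V=C^\infty(\Sigma)\oplus\mathfrak X(\Sigma)$. Their Poisson brackets [DeW] are described by

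$$
[(\phi_1,X_1),(\phi_2,X_2)]_h=\big(X_1\phi_2-X_2\phi_1,\ [X_1,X_2]+\phi_1\operatorname{grad}_h\phi_2-\phi_2\operatorname{grad}_h\phi_1\big). \tag{1}
$$

**Known results.** Blohmann, Fernandes and Weinstein [BFW] realized (1) in a Lie algebroid whose base consists of whole spacetimes. To shrink the base, Blohmann, Schiavina and Weinstein adjoin even square-zero fields $\psi$ to $T^*\mathcal R$. Their main theorem [BSW, Theorem 4.2] makes two assertions: an explicit derivation makes a graded algebra $\mathfrak A^{\rm gr}$ into a differential graded algebra, and this differential yields a Lie–Rinehart algebra $(\mathfrak B,\mathfrak L)$.

Theirs is the only proof we know. It starts from the BV–BFV theorem for the Einstein–Hilbert action [CS], which rests on the bulk BV theory, a presymplectic reduction of its boundary fields, and the general theory of [CMR]. The resulting BFV differential is then transported along a non-invertible change of variables. The BFV differential can also be obtained from the constraint brackets [FV], but the transport and the Lie–Rinehart statement then remain to be proved.

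**What is new.**

1. We give a direct proof (Theorem 1). It uses no bulk theory, reduction, antifields, master equation or change of variables. Its only computational inputs are the ADM evolution equations and the Jacobi identity.
2. The second assertion is false as printed, so we do not prove it in that form. The module in [BSW] is a *quotient* in which $\psi$ annihilates the lapse. We prove the assertion, with the same bracket and anchor up to signs, for the *submodule* on which $\psi$ annihilates the lapse. Over the first infinitesimal neighbourhood of $T^*\mathcal R$, this is the largest module of sections for which the anchor exists (Proposition 5).
3. The corrected module contains no nonzero constant lapses. Theorem 6 recovers all of them, in a Lie algebroid over $T^*\mathcal R\times C^\infty(\Sigma)$.

## 2. Statement

### The ADM equations

Write $(h,\Pi)$ for a point of $T^*\mathcal R$. Let $\mu,\nabla,R,G$ be the volume density, connection, scalar curvature and Einstein tensor of $h$. Indices are moved with $h$, and $A^{(i}B^{j)}=\frac12(A^iB^j+A^jB^i)$. The constraint densities $H=(H_n,H_i)$ are

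$$
H_n=\mu^{-1}\Big(\Pi^{ij}\Pi_{ij}-\tfrac1{d-1}(\operatorname{tr}\Pi)^2\Big)-\mu R,\qquad H_i=-2\nabla_j\Pi^j{}_i .
$$

The Hamiltonian vector field of a local functional $F$ is given by $Z_Fh=\delta F/\delta\Pi$ and $Z_F\Pi=-\delta F/\delta h$. Antisymmetry and the Jacobi identity say that

$$
Z_FF'=-Z_{F'}F,\qquad [Z_F,Z_{F'}]=Z_{Z_FF'}.
$$

The Hamiltonian vector field of $\int H_iY^i$ acts on $h$ and $\Pi$ by the Lie derivative $L_Y$. That of $\int NH_n$, written $Z_N$, is given by the ADM equations (see [W, Appendix E] for $d=3$):

$$
Z_Nh=N\tilde h,\qquad Z_N\Pi^{ij}=NE^{ij}+\mu(\nabla^i\nabla^jN-h^{ij}\Delta N). \tag{2}
$$

Here $\tilde h=2\mu^{-1}(\Pi-\frac1{d-1}h\operatorname{tr}\Pi)$ and $E=-\tilde\Pi-\mu G$, where $\tilde\Pi$ is the $h$-derivative of the kinetic term of $H_n$. We need only that $\tilde h$, $E$ and $H_n$ contain no derivatives of $\Pi$, and that

$$
\mu(\tilde h^{ij}-h^{ij}\operatorname{tr}\tilde h)=2\Pi^{ij}. \tag{3}
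$$

### Graded functions

Let $P$ be an open subset of a Fréchet space of tensor densities on $\Sigma$. A *function of degree $p$* is a smooth map from $P\times\mathcal V^p$ to a Fréchet space, multilinear and alternating in the $\mathcal V$ arguments. Products are wedge products.

The *coordinates* are the fields of $P$, of degree $0$, and the two projections $c$ and $\xi$ of $\mathcal V$, of degree $1$. In [BSW] these are called $\xi^n$ and $\xi^\partial$. A *vector field* is specified by its values on the coordinates and acts on functions by the graded chain rule. Graded commutators of vector fields are vector fields.

An *ideal* $K$ is a graded family of linear spaces of functions such that $T(k)\in K$ whenever $k\in K$ and $T$ is a linear map depending smoothly on the coordinates. For example, $T$ can be a multiplication, a covariant derivative or an integral over $\Sigma$. This matches the convention of [BSW] that a relation may be differentiated along $\Sigma$. By the chain rule, a vector field that sends the coordinates into $K$ sends every function into $K$.

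Put $c_i=\partial_ic$ and $V^i=c\,c^i$. Since $c$ is odd,

$$
c^2=0,\qquad c_ic_j=-c_jc_i,\qquad c^ic_i=0 .
$$

### The theorem

Take $P$ with fields $h$, $\Pi$ and $\psi=(\psi_n,\psi_i)$, where $\psi_n$ is a density and $\psi_i$ is a density-valued one-form. Define a vector field $D$ of degree one by $Dc=D\xi=0$ and

$$
\begin{aligned}
Dh&=c\,\tilde h, & D\Pi^{ij}&=Z_c\Pi^{ij}+\psi^{(i}c^{j)},\\
D\psi_i&=cH_i+\psi_nc_i,\qquad & D\psi_n&=cH_n+2\psi^ic_i .
\end{aligned} \tag{4}
$$

Here $Z_c$ is (2) with $c$ in place of $N$. Define $Q$ by

$$
Qu=L_\xi u+Du\quad\text{for each coordinate }u\ne\xi,\qquad Q\xi=\tfrac12[\xi,\xi]+V, \tag{5}
$$

where $\frac12[\xi,\xi]^j=\xi^i\partial_i\xi^j$ and $\xi$ is written on the left in $L_\xi$.

Term by term, $Q$ is the derivation $\widetilde Q$ of [BSW, §4], up to signs. The printed signs are inconsistent. For example, the even fields $h$ and $\psi$ receive the terms $-L_\xi h$ and $+L_\xi\psi$, which contradicts $\widetilde Q^2=0$ already at $c=0$. We use the standard Lorentzian ADM signs throughout.

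A *section* is a function $s=(\phi,X)$ of degree $0$ with values in $\mathcal V$. It is *constant* if it does not depend on the point of $P$. Let $\iota_s$ be the vector field of degree $-1$ with $\iota_s(c,\xi)=s$. The anchor and bracket are

$$
\rho(s)f=-\iota_sQf\quad(\deg f=0),\qquad [s,t]=[s,t]_h+\rho(s)t-\rho(t)s. \tag{6}
$$

Thus $-\rho(\phi,X)$ is obtained by substituting $(\phi,X)$ for $(c,\xi)$ in the formulas for $Qh$, $Q\Pi$ and $Q\psi$.

Recall that a *Lie–Rinehart algebra* over a commutative algebra $B$ is a $B$-module with a real Lie bracket and a $B$-linear Lie homomorphism $\rho$ into $\operatorname{Der}B$, such that $[s,ft]=f[s,t]+(\rho(s)f)t$.

Let $J$ be the ideal generated by the pointwise products $\psi\otimes\psi$ and $c\,\psi$. Let $\mathfrak A^{\rm gr}$ be the algebra of real-valued functions modulo $J$, and let $\mathfrak B$ be its part of degree $0$.

The base in [BSW] is also described as the first infinitesimal neighbourhood of $\psi=0$. That description imposes $\psi(x)\otimes\psi(y)=0$ for $x\ne y$ as well. To cover both readings, let $\mathfrak B'$ be $C^\infty(P)$ modulo the functions vanishing to second order along $\psi=0$.

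**Theorem 1.**

**(a)** $Q$ descends to $\mathfrak A^{\rm gr}$ and squares to zero there.

**(b)** The sections $(\phi,X)$ with $\phi\psi\in J$, taken modulo $J$, form a Lie–Rinehart algebra $\mathfrak L$ over $\mathfrak B$ under (6).

**(c)** The sections with $\phi|_{\psi=0}=0$, taken modulo those vanishing to second order along $\psi=0$, form a Lie–Rinehart algebra $\mathfrak L'$ over $\mathfrak B'$ under (6).

In both (b) and (c), the condition says that $\psi$ annihilates the lapse. Both modules contain every shift, and every lapse that is pointwise linear in $\psi$.

## 3. Proof

The three lemmas below allow any fields in place of $\psi$. They assume that $Q$ has the form (5), that $Dc=D\xi=0$ and $Dh=c\tilde h$, and that each $Du$ is a natural (diffeomorphism-equivariant) expression in the fields and $c$.

### Removing the shift

**Lemma 2.** We have $Q^2c=Q^2\xi=0$, and $Q^2u=D^2u+L_Vu$ for every field $u$.

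*Proof.* By equivariance, $QF=L_\xi F+DF$ for every natural expression $F$ in the fields and $c$. Also $L_\xi L_\xi=L_{\frac12[\xi,\xi]}$. Hence, for $u\ne\xi$,

$$
Q^2u=L_{Q\xi}u-L_\xi(L_\xi u+Du)+(L_\xi+D)Du=L_Vu+D^2u .
$$

For $u=c$ this equals $c\,c^ic_i=0$. The Jacobi identity $L_\xi[\xi,\xi]=0$ gives

$$
Q^2\xi=-L_\xi(Q\xi)+QV=DV.
$$

Finally, $DV^i=-c\,(Dh^{ij})c_j=0$, because $Dh$ contains a factor $c$. ∎

### The ADM computation

**Lemma 3.** Suppose that $D\Pi=Z_c\Pi+\Theta$, and that $c\,\Theta$ lies in an ideal $K$. Then, modulo $K$,

$$
Q^2h\equiv0,\qquad Q^2\Pi^{ij}\equiv D\Theta^{ij}-H^{(i}V^{j)}, \tag{7}
$$

$$
c\,DH_n\equiv2H^iV_i,\qquad c\,DH_i\equiv H_nV_i+2c_j\Theta^j{}_i . \tag{8}
$$

*Proof.* For $N,M\in C^\infty(\Sigma)$, put $W=N\operatorname{grad}_hM-M\operatorname{grad}_hN$. By (2) and (3),

$$
\begin{aligned}
Z_N\!\int\! MH_n&=\int\tilde h_{ij}\,(MZ_N\Pi^{ij}-NZ_M\Pi^{ij})\\
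&=2\int\Pi^{ij}(M\nabla_i\nabla_jN-N\nabla_i\nabla_jM)=-\int H_iW^i .
\end{aligned} \tag{9}
$$

For a fixed vector field $Y$, antisymmetry gives

$$
Z_N\int H_iY^i=-\int NL_YH_n=\int H_nY^i\partial_iN.
$$

Since $M$ and $Y$ are arbitrary, integration by parts gives

$$
Z_cH_n=c\,\nabla_iH^i+2H^ic_i,\qquad Z_cH_i=H_nc_i. \tag{10}
$$

By (9), $[Z_N,Z_M]$ is the Hamiltonian vector field of $-\int H_iW^i$. If $W$ were fixed, this would be $-L_W$. The inverse metric in $W$ contributes one more term, through $\delta W^i=-h^{ij}(\delta h_{jk})W^k$. Thus

$$
[Z_N,Z_M]h=-L_Wh,\qquad [Z_N,Z_M]\Pi^{ij}=-L_W\Pi^{ij}-H^{(i}W^{j)}. \tag{11}
$$

Evaluated on the pair $(N,M)$, the degree-two objects $Z_c^2$ and $V$ become $[Z_N,Z_M]$ and $W$. So (11) says that

$$
Z_c^2h=-L_Vh,\qquad Z_c^2\Pi^{ij}=-L_V\Pi^{ij}-H^{(i}V^{j)}.
$$

Since $\tilde h$, $E$ and $H_n$ contain no derivatives of $\Pi$, applying $c\,(D-Z_c)$ to any of them gives an expression linear in $c\,\Theta$. Therefore $D^2h\equiv Z_c^2h$ and $D^2\Pi\equiv Z_c^2\Pi+D\Theta$. Lemma 2 now gives (7), and (10) gives the first half of (8).

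For the second half, $DH_i=H_nc_i-2\nabla_j\Theta^j{}_i$. Differentiating $c\,\Theta\equiv0$ gives $c\,\nabla_j\Theta^j{}_i\equiv-c_j\Theta^j{}_i$. ∎

Equation (9) is the classical constraint bracket [DeW]. The extra term in (11) also appears in [BSW, §5], where it is deduced from the BFV differential.

### From a differential to a bracket

The next lemma is the derived-bracket argument of [V, KS], carried out modulo an ideal.

**Lemma 4.** Let $K$ be an ideal such that $QK\subset K$ and $Q^2f\in K$ for all $f$. Call a section $s$ *admissible* if $\iota_sK\subset K$. Under (6), the admissible sections modulo $K$ form a Lie–Rinehart algebra over the real functions of degree $0$ modulo $K$.

*Proof.* Extend the anchor to all degrees by $\rho_s=-[\iota_s,Q]$. The vector field $[\rho_s,\iota_t]$ has degree $-1$, so it is determined by its value on $(c,\xi)$. That value is

$$
\iota_t\iota_sQ(c,\xi)+\rho_st-\rho_ts=[s,t],
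$$

by (5) and (1). Hence $[\rho_s,\iota_t]=\iota_{[s,t]}$. In particular, admissible sections are closed under the bracket.

Now take admissible sections and let all these vector fields act on functions modulo $K$. There $\iota_s=0$ if and only if $s\in K$, so the anchor and bracket are well defined on classes. Since $Q^2=0$, we have $[\rho_s,Q]=0$. Therefore

$$
[\rho_s,\rho_t]=-[[\rho_s,\iota_t],Q]=\rho_{[s,t]} .
$$

Taking the commutator with $\iota_w$ gives the Jacobi identity

$$
[s,[t,w]]-[t,[s,w]]=[[s,t],w].
$$

Antisymmetry, the Leibniz rule and linearity of the anchor over functions are immediate from (6). ∎

### Proof of Theorem 1

**(a)** Write $\equiv$ for equality modulo $J$. Each term of $D\psi$ contains an undifferentiated factor $c$ or $\psi$. Hence $D(c\psi)\equiv0$ and $D(\psi\otimes\psi)\equiv0$. Lie derivatives of the two generators also lie in $J$, so $QJ\subset J$.

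Apply Lemma 3 with $\Theta^{ij}=\psi^{(i}c^{j)}$. When $D$ acts on a metric multiplying $\psi$, it produces a factor $c\psi$, so we drop such terms. Then

$$
D\Theta^{ij}\equiv cH^{(i}c^{j)}+\psi_nc^{(i}c^{j)}=H^{(i}V^{j)} .
$$

By (7), $Q^2h\equiv0$ and $Q^2\Pi\equiv0$. Next, $2c_j\Theta^j{}_i=\psi^jc_jc_i$, so (8) gives

$$
\begin{aligned}
D^2\psi_n&\equiv-2H^iV_i+2(cH^i+\psi_nc^i)c_i=0,\\
D^2\psi_i&\equiv-H_nV_i-\psi^jc_jc_i+(cH_n+2\psi^jc_j)c_i=\psi^jc_jc_i .
\end{aligned}
$$

On the other hand,

$$
L_V\psi_n=\nabla_j(V^j\psi_n)\equiv0,\qquad
L_V\psi_i=\nabla_j(V^j\psi_i)+\psi_j\nabla_iV^j\equiv\psi^jc_ic_j .
$$

Adding these and using Lemma 2 gives $Q^2\psi\equiv0$. The vector field $Q^2=\frac12[Q,Q]$ therefore sends every coordinate, and hence every function, into $J$.

**(b)** We have $\iota_s(\psi\otimes\psi)=0$ and $\iota_s(c\psi)=\phi\psi$. So $s$ is admissible for $J$ exactly when $\phi\psi\in J$. Apply Lemma 4.

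**(c)** Let $I\supset J$ be the ideal of all sums $T_0(\psi,\psi)+T_1(\psi,c)$, where $T_0,T_1$ are bilinear maps depending smoothly on the coordinates. Put $J'=I+QI$. By (a), this ideal satisfies the hypotheses of Lemma 4. By Taylor's formula, its elements of degree $0$ are the functions vanishing to second order along $\psi=0$.

Now $Q\psi-cH$ is linear in $\psi$, and $Qc$ is linear in $c$. Modulo $I$, it follows that

$$
Q\big(T_0(\psi,\psi)\big)=0,\qquad Q\big(T_1(\psi,c)\big)=\pm T_1(cH,c). \tag{12}
$$

So $J'$ is spanned by $I$ and the functions $T_1(cH,c)$.

If $\phi|_{\psi=0}=0$, Taylor's formula gives $\phi=T(\psi)$ for a linear map $T$ depending on the fields. Replacing a displayed $c$ by $\phi$ in $T_1(\psi,c)$ or $T_1(cH,c)$ then gives an element of $I$. Hence $s$ is admissible for $J'$. Conversely, if $s$ is admissible, then $\phi(y)\psi(x)$ vanishes to second order for all $x,y$, so $\phi|_{\psi=0}=0$. Apply Lemma 4. ∎

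Equation (12) also shows that $I$ itself is not preserved by $Q$, since $c(x)H(x)c(y)$ does not vanish at $\psi=0$. The first assertion of [BSW] therefore requires the pointwise reading used in (a).

## 4. Why the correction is necessary

We use the standard fact that derivations in characteristic zero preserve nilpotence, in the following form. Let $a\mapsto\bar a$ be a homomorphism from a commutative real algebra $B$ to $C^\infty(T^*\mathcal R)$, and let $\delta$ be a derivation of $B$. If $a^k=0$, then $\bar a=0$ and

$$
0=\overline{\delta^k(a^k)}=k!\,\big(\overline{\delta a}\big)^k,\qquad\text{so}\qquad\overline{\delta a}=0. \tag{13}
$$

**Proposition 5.**

**(a)** If $\rho(\phi,X)$ descends to a derivation of $\mathfrak B$ or of $\mathfrak B'$, then $\phi|_{\psi=0}=0$. Thus no nonzero constant lapse acts on either algebra, and $\mathfrak L'$ contains every section that acts on $\mathfrak B'$.

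**(b)** Consider the quotient module of [BSW], in which $\psi$ annihilates the lapse summand and no relation is imposed on the shift summand. It has no Lie–Rinehart structure with bracket (1) on constant sections, whatever the anchor.

*Proof.* Fix $x\in\Sigma$ and a chart around it. Put $a=\psi_n(x)$, so that $a^2=0$.

(a) Let the bar denote restriction to $\psi=0$. By (4) and (13), $\bar\phi(x)H_n(x)=0$. For each $h$, the value $H_n(x)$ is a nonconstant polynomial in $\Pi(x)$, so it is nonzero on a dense set. Hence $\bar\phi(x)=0$.

(b) Choose $N\in C^\infty(\Sigma)$ with $dN\ne0$. In the quotient, $a\cdot(N,0)=0$. The Leibniz rule would give

$$
0=[(1,0),\,a\,(N,0)]=a\,(0,\operatorname{grad}_hN)+(\rho(1,0)a)\,(N,0).
$$

The shift component on the right is $a\operatorname{grad}_hN$, which is not zero. ∎

Neither argument depends on sign conventions. The gap in [BSW] is the last step of the proof, which extends Vaintrob's argument without checking that $\iota_s$ respects the relation $c\psi=0$.

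A different infinitesimal extension would not help. Suppose that $B\to C^\infty(T^*\mathcal R)$ is surjective and that its kernel consists of nilpotent elements. By (13), every derivation of $B$ descends to $C^\infty(T^*\mathcal R)$. Suppose that constant lapses acted there by $-Z_N$, and shifts by $-L_X$. Then (1) would force $[Z_N,Z_M]\Pi=-L_W\Pi$, contradicting (11).

## 5. A Lie algebroid containing all lapses

The constant lapses can be kept if the extra field is not infinitesimal. Let $P=T^*\mathcal R\times C^\infty(\Sigma)$, with fields $(h,\Pi,\tau)$, and put

$$
\gamma=\sqrt{1+|d\tau|_h^2},\qquad v=-\gamma^{-1}\operatorname{grad}_h\tau,\qquad S^{ij}=H^{(i}v^{j)}+\tfrac12H_nv^iv^j .
$$

These formulas are suggested by the Gaussian reference fluid of Kuchař and Torre [KT]. The field $\tau$ plays the role of Gaussian time. The tensor $S$ plays the role of the stress of a heat-conducting dust whose energy and momentum are read off from the constraints.

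**Theorem 6.** The trivial bundle $P\times\mathcal V$ is a Lie algebroid with bracket (1) on all constant sections, and with anchor

$$
\rho(\phi,X)(h,\Pi,\tau)=-\big(Z_\phi h,\ Z_\phi\Pi+\phi S,\ \phi\gamma\big)-L_X(h,\Pi,\tau).
$$

The correction $S$ to the ADM equations vanishes on the constraint set, and also wherever $d\tau=0$.

*Proof.* Define $Q$ by (5), with $Dh=c\tilde h$, $D\Pi=Z_c\Pi+cS$ and $D\tau=c\gamma$. By Lemma 4 with $K=0$, it suffices to prove that $Q^2=0$. Lemma 3 applies with $\Theta=cS$ and $K=0$, so only $Q^2\tau$ and $Q^2\Pi$ remain to be checked.

Write $bF=c\,DF$. This operation obeys the Leibniz rule for pointwise products, and $bh=0$. Write $p$ for the vector density $H^i$, and $\odot$ for the symmetrized product. From $b(\partial_i\tau)=\gamma V_i$ and (8), we get

$$
\begin{aligned}
b\gamma&=V^i\partial_i\tau, & bv&=-V+(v\cdot V)v,\\
bH_n&=2\,p\cdot V,\qquad & bp&=H_nV-(v\cdot V)p-(p\cdot V)v-H_n(v\cdot V)v .
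\end{aligned}
$$

Lemma 2 gives $Q^2\tau=-b\gamma+L_V\tau=0$. Substituting the four formulas into

$$
bS=bp\odot v+p\odot bv+\tfrac12(bH_n)\,v\odot v+H_n\,v\odot bv,
$$

we find that all terms cancel except $-p\odot V$. Hence $D\Theta=-bS=p\odot V$, and (7) gives $Q^2\Pi=0$. ∎
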